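# Matérn Fields without Boundary Effects or Leakage on General Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian priors on a bounded domain are commonly built from inverse powers of an elliptic operator. Boundary conditions then distort the Matérn covariance, while enlarging the domain correlates points on opposite sides of a barrier. We show that both defects can be removed at once. For every domain in $\mathbb R^d$, every smoothness and every range, we give an explicit covariance that equals the Matérn covariance for all pairs of points that see each other and decays exponentially around obstacles. Under a volume condition that allows arbitrarily thin barriers, a second covariance is also comparable to the Matérn function of the geodesic distance, with exponentially small relative error at long range. No boundary condition for Whittle's equation achieves this. Among isotropic covariances with decreasing spectral density, a logarithmic integral decides which ones admit a version without leakage. On a mesh with $N$ vertices, a discrete version of the first covariance can be sampled, applied and inverted in $O(N\log N)$ operations at fixed accuracy.

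## 1. Introduction

Matérn fields are a standard prior in spatial statistics and Bayesian inverse problems. Their covariance $\Phi$ is a multiple of the Green's function of $(\kappa^2-\Delta)^p$ on $\mathbb R^d$, and this link to PDEs makes them tractable on large meshes [1–3].

On a domain $\Omega$, the link poses a dilemma. Boundary conditions distort variances and correlations near $\partial\Omega$. Solving on a larger domain avoids the distortion, but correlates points that are close in $\mathbb R^d$ and far apart in $\Omega$, such as the two shores of a peninsula. We call this *leakage*. Daon and Stadler [4] described both defects. They sought a covariance as close as possible to $\Phi$ that needs no domain extension and can be sampled, applied and inverted at large scale. Their methods reduce the distortion but do not remove it.

We remove it entirely. Call a covariance $c$ on $\Omega$ *exact* if

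$$c(x,y)=\Phi(x-y)\quad\text{whenever the segment }[x,y]\text{ lies in }\Omega .$$

An exact field has constant variance, and it has the Matérn law on every convex subset of $\Omega$, however close to the boundary. We give two exact covariances without leakage.

The first construction writes the Matérn field as a sum of random bumps supported on balls. When the boundary cuts a ball into pieces, each piece receives its own independent amplitude. Balls are convex, so points that see each other always lie in the same piece.

The second construction corrects the long-range part of the first. It yields an exact covariance $c^*$ that follows the geodesic distance $\ell=\ell(x,y)$ in $\Omega$:

$$C^{-1}\Phi(\ell)\le c^*(x,y)\le C\,\Phi(\ell),\qquad \left|\frac{c^*(x,y)}{\Phi(\ell)}-1\right|\le Ce^{-\kappa\ell/(5p)} .$$

The constant does not depend on the size or topology of $\Omega$, or on the thickness of its barriers.

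### Related Work

Robin conditions are used against boundary effects in [4, 5]. The error of domain extension is analyzed in [6], and Dirichlet and Neumann fields on boxes are averaged in [7]. Extension and averaging aim at the Euclidean covariance, so they retain its leakage. The barrier model [8] suppresses leakage through a variable coefficient, but it is not exact.

The kernel $\Phi(\ell(x,y))$ is a natural candidate [9], but it need not be positive definite [10]. It can be repaired numerically on a fixed set of sites [11]. On simply connected polygons it is valid for smoothness $\nu\le1/2$, by the $L^1$ embedding in [12]. Neighbor sets that respect barriers are used in [13].

The closest work is that of Gilbert and Datta [14], who formulate exactness under the name "partially Euclidean". They achieve it on a given finite set of sites by covariance selection on the visibility graph. Their process depends on the sites and is exact elsewhere only asymptotically. They recover the geodesic exponential kernel on special unions of convex sets that touch at single points. To our knowledge, no exact covariance with proven decay was known on general domains.

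Several of our tools are classical. Mixtures of compactly supported covariances appear in [15], and finite range decompositions in [16]. Moving averages that split at junctions are used for river networks in [17]. Lemma 5.2 is a local reproducing formula in the spirit of [18]. Section 6 rests on theorems of Levinson and Paley–Wiener [19], and our preconditioner discretizes a polynomial oscillation norm [20].

### Contributions

(1) We construct an exact covariance with exponential decay on every domain (Theorem 4.1). (2) Under a volume condition, we construct an exact covariance that matches the Matérn function of the geodesic distance (Theorem 5.1). (3) We show that boundary conditions cannot do this (Proposition 3.1), and we determine for which other covariance functions leakage can be avoided (Theorem 6.1). (4) We give $O(N\log N)$ algorithms for sampling and for applying the covariance and the precision (Theorem 7.1).

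### Limitations

(1) We claim no Markov property. The precision is applied iteratively, and the sampling factor is rectangular. (2) The algorithms discretize the first construction only, on quasi-uniform meshes of Lipschitz polytopes. (3) We show that Theorem 5.1 needs some geometric hypothesis only for $\nu>1$. (4) Constants are not optimized, and we report no numerical experiments.

## 2. Preliminaries

A domain is a connected open set $\Omega\subseteq\mathbb R^d$. No boundedness or regularity is assumed unless stated. Balls $B(z,r)$ are open.

### 2.1. Gaussian random fields

For a symmetric kernel $c$ and a finitely supported signed measure $\sigma$, write $c[\sigma]=\iint c\,d\sigma\,d\sigma$. The kernel is the covariance of a centered Gaussian field if and only if $c[\sigma]\ge0$ for all $\sigma$. We identify a function $k(x)$ with the kernel $k(x-y)$, and a radial function with its profile.

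### 2.2. Matérn covariance functions

Fix $\nu>0$ and put $p=\nu+d/2$. We measure lengths in units of $1/\kappa$, so that

$$\Phi(x)=\frac{2^{1-\nu}}{\Gamma(\nu)}|x|^\nu K_\nu(|x|),\qquad \widehat\Phi(\xi)=C(1+|\xi|^2)^{-p}.$$

The profile is decreasing, and $\Phi(t)\ge C^{-1}(1+t)^{-1/2}e^{-t}$.

Fix an integer $m\ge2p+2$. Let $\varphi$ be the multiple of $(1-|x|^2)_+^m$ with integral one, and set

$$\varphi_r=r^{-d}\varphi(\cdot/r),\qquad \theta_r=\varphi_r*\varphi_r .$$

The function $\theta_r$ is radially nonincreasing and vanishes outside $B(0,2r)$. Constants $C$ and $A$ may change from line to line. In Sections 2–5 they depend only on $d,\nu,m$, and on the constant $M$ below when it is in use.

**Proposition 2.1.** *There is a positive, bounded, nonincreasing function $W$ such that*

$$\Phi=\int_0^\infty\theta_r\,\omega(r)\,dr,\qquad \omega(r)=r^{2p-1}W(r). \tag{1}$$

*Moreover, $|(r\partial_r)^jW(r)|\le C(1+r)^Ae^{-2r}$ for $0\le j\le m-\nu-1/2$.*

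The proof and a formula for $W$ are in Appendix B.

### 2.3. Distances in a domain

The *geodesic distance* $\ell(x,y)$ is the infimum of the lengths of paths from $x$ to $y$ in $\Omega$. The *inner diameter distance* $\rho(x,y)$ is the infimum of their diameters. Thus $|x-y|\le\rho\le\ell$, with equality if $[x,y]\subset\Omega$.

In Section 5 we assume the volume condition

$$|\{y\in\Omega:\ell(x,y)<r\}|\ge r^d/M\qquad(x\in\Omega,\ 0<r\le1). \tag{V}$$

It follows from a uniform interior cone condition. It allows slits, arbitrarily thin walls and any number of holes.

**Lemma 2.2.** *Assume (V).*

*(i) For $r\le1$, at most $C$ components of $\Omega\cap B(z,2r)$ meet $B(z,r)$.*

*(ii) Points in the same component of $\Omega\cap B(z,t)$ satisfy $\ell(x,y)\le C\max(t,t^d)$.*

*Proof.* Each component in (i) contains a geodesic ball of radius $r$, so (i) follows by comparing volumes.

For (ii), put $s=\min(t,1)$ and choose a maximal subset of the component with mutual geodesic distances at least $s$. The geodesic balls of radius $s/2$ about these points are disjoint and lie in $B(z,2t)$. Hence there are at most $C(t/s)^d$ points. The geodesic balls of radius $s$ about them are open and cover the component. By connectedness, a chain of overlapping ones joins $x$ to $y$. Thus $\ell(x,y)\le Cs(t/s)^d$. ∎

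## 3. Boundary conditions and domain extension

Let $\mathcal A=1-\Delta$ and let $p$ be an integer. Consider covariances on $\Omega$ that satisfy

$$\mathcal A_x^a\mathcal A_y^b\,\big(c(x,y)-\Phi(x-y)\big)=0\quad\text{in }\Omega\times\Omega \tag{2}$$

in the sense of distributions, for some integers $a,b\ge0$ with $a+b=p$. With the normalization of $\Phi$, this includes the Green's function of $\mathcal A^p$ for any boundary condition, on $\Omega$ or on a larger domain. For even $p$, it also includes every solution of Whittle's equation $\mathcal A^{p/2}u=\text{white noise}$, even with random boundary data.

**Proposition 3.1.** *If a covariance satisfies (2) and equals $\Phi$ near the diagonal, then it equals $\Phi$ on all of $\Omega\times\Omega$.*

*Proof.* The field is mean-square continuous, so $H=c-\Phi$ is continuous. Let $B$ be a ball with $H=0$ on $B\times B$, and let $\psi\in C_c^\infty(B)$. The function $v(y)=\int\mathcal A^a\psi(x)H(x,y)\,dx$ solves $\mathcal A^bv=0$ in $\Omega$. It is therefore real analytic. It vanishes on $B$, so it vanishes identically.

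Such balls cover $\Omega$, so $\mathcal A^aH(\cdot,y)=0$ for every $y$. Hence $H(\cdot,y)$ is analytic. It vanishes near $y$, and so it is zero. ∎

Rescaling a Green's function $G$ to $g(x)G(x,y)g(y)$, with $g>0$ smooth as in [4], does not help. Since $G-\Phi$ is smooth and $\Phi$ is not, exactness forces $g\equiv1$. So the only exact covariance among these models is the Euclidean one, with all of its leakage.

## 4. Splitting the noise

By (1), the Matérn field is a superposition of the bumps $\varphi_r(\cdot-z)$ with white noise amplitudes. We split these bumps.

Put $r^+=r+\min(r,1)$. The *cells* of the ball $B(z,r)$ are the nonempty sets $V\cap B(z,r)$, where $V$ is a component of $\Omega\cap B(z,r^+)$. They form a partition $\mathcal U(z,r)$ of $\Omega\cap B(z,r)$. Define

$$c_r(x,y)=\int_{\mathbb R^d}\sum_{U\in\mathcal U(z,r)}\varphi_r(x-z)1_U(x)\,\varphi_r(y-z)1_U(y)\,dz,\qquad c_\Omega=\int_0^\infty c_r\,\omega(r)\,dr. \tag{3}$$

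The set of $(z,r)$ for which $x$ and $y$ share a cell is open, so these integrals are well defined.

**Theorem 4.1.** *For every domain $\Omega$, the kernel $c_\Omega$ is a continuous covariance with the following properties.*

*(a) $c_\Omega(x,y)=\Phi(x-y)$ whenever $\ell(x,y)=|x-y|$. In particular, $c_\Omega$ is exact.*

*(b) For all $x,y\in\Omega$, with $\rho=\rho(x,y)$,*

$$0\le c_\Omega(x,y)\le\min\{\Phi(x-y),\ C(1+\rho)^Ae^{-\rho}\}.$$

*(c) The construction commutes with rigid motions, and $c_\Omega\le c_{\Omega'}$ pointwise if $\Omega\subset\Omega'$.*

*Proof.* Put $F_r(z,U)=\int_U\varphi_r(x-z)\,d\sigma(x)$. Then

$$c_r[\sigma]=\int\sum_UF_r(z,U)^2\,dz\ge0, \tag{4}$$

so $c_\Omega$ is a covariance.

If $\ell(x,y)=|x-y|$, there are paths from $x$ to $y$ in $\Omega$ that stay arbitrarily close to $[x,y]$. Every ball containing both points contains such a path. Hence $c_r(x,y)=\theta_r(x-y)$ for all $r$, and (1) gives (a). In particular, the field is mean-square continuous.

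In general, $0\le c_r(x,y)\le\theta_r(x-y)\le Cr^{-d}$. If $c_r(x,y)\ne0$, a path joins $x$ to $y$ within a ball of radius $r+1$, so $r\ge\rho/2-1$. Integrating the bound on $W$ over these $r$ gives (b). Part (c) is immediate from (3). ∎

The exponential rate in (b) is optimal, because $\rho=|x-y|$ for points that see each other.

## 5. Matching the geodesic distance

Consider two nearby points on opposite sides of the midpoint of a thin planar wall of length $2T$. Their Euclidean correlation is close to one. Theorem 4.1 bounds it by about $e^{-T}$, whereas the geodesic distance suggests $\Phi(2T)$. We now obtain the geodesic value.

**Theorem 5.1.** *Let $\Omega$ satisfy (V). There is a covariance $c^*$ on $\Omega$ with the following properties.*

*(a) $c^*(x,y)=\Phi(x-y)$ whenever $\ell(x,y)=|x-y|$.*

*(b) For all $x,y\in\Omega$, with $\ell=\ell(x,y)$,*

$$C^{-1}\Phi(\ell)\le c^*(x,y)\le C\,\Phi(\ell),\qquad \left|\frac{c^*(x,y)}{\Phi(\ell)}-1\right|\le Ce^{-\ell/(5p)},$$

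*where $C$ depends only on $d,\nu,M$.*

*Furthermore, for every $\varepsilon>0$ there are $D,\eta>0$, depending only on $\varepsilon,d,\nu,M$, such that the following holds.*

*(c) If $\ell(x,y)\le(1+\eta)|x-y|$ whenever $\ell(x,y)\le D$, then some covariance satisfies (a) and $|c^*/\Phi(\ell)-1|\le\varepsilon$ on all of $\Omega\times\Omega$.*

Part (c) applies to every bounded $C^1$ domain once the correlation length is small enough.

The idea is to rebuild the contribution of each large ball from pairs of small cells. A pair of cells can be coupled according to its geodesic distance. This coupling is not positive definite. However, large balls have exponentially small weight in (1), so the variance already present at small scales dominates it.

### 5.1. A reproducing formula

Let $L=\lfloor2p\rfloor+1$.

**Lemma 5.2.** *For $t\ge1$ and $0<w\le1$ there are radial $C^1$ functions $g_r$, $0<r<w$, which vanish outside $B(0,2t+C)$ and satisfy*

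$$\theta_t=\int_0^w\theta_r*g_r\,\frac{dr}r,\qquad \|g_r\|_\infty\le C(r/w)^L,\qquad\|\nabla g_r\|_\infty\le C .$$

*They depend continuously on $t,w,r$.*

*Proof.* Let $T_r$ denote convolution with $\theta_r$. Put $P(\tau)=1-(1-\tau^2)^{L+1}$ and $P_1(\tau)=P(\tau)/\tau$. Choose a smooth function $\zeta$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Since $P(T_r)\theta_t\to\theta_t$ uniformly as $r\to0$,

$$\theta_t=-\int_0^w\partial_r\big[\zeta(r/w)P(T_r)\theta_t\big]\,dr .$$

We have $P'(\tau)=2(L+1)\tau(1-\tau^2)^L$, so the claimed identity holds with

$$g_r=-\frac rw\,\zeta'(r/w)\,P_1(T_r)\theta_t-2(L+1)\,\zeta(r/w)\,(I-T_r^2)^L(r\partial_rT_r)\theta_t .$$

Every operator here is convolution with a radial measure of total variation at most $C$, supported within distance $Cr$ of the origin. Also $\|\theta_t\|_{C^L}\le C$. This gives the claims about support and gradient.

The first term vanishes for $r<w/2$. The second is at most $Cr^L$, by $L$ applications of $\|(I-T_r^2)v\|_\infty\le4r\|\nabla v\|_\infty$. ∎

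### 5.2. Proof of Theorem 5.1

*Step 1: coupling of cells.* Let $r\le1$. For $U\in\mathcal U(z,r)$ and $U'\in\mathcal U(z',r)$, define

$$\lambda=\max\{|z-z'|,\ \ell(U,U')-2r\},$$

where $\ell(U,U')$ is the infimum of $\ell$ over $U\times U'$. For $x\in U$ and $y\in U'$ we claim that

$$|\lambda-\ell(x,y)|\le Cr,\qquad\text{and}\qquad\lambda=|z-z'|\ \text{ if }\ \ell(x,y)=|x-y| . \tag{5}$$

Indeed, $|z-z'|\le\ell(x,y)+2r$, and Lemma 2.2(ii) gives $\ell(x,y)-Cr\le\ell(U,U')\le\ell(x,y)$. If $\ell(x,y)=|x-y|$, then $\ell(U,U')\le|z-z'|+2r$.

For $t\ge1$, apply Lemma 5.2 with $w=e^{-t/(2p)}$ and set

$$e_t(x,y)=\int_0^w\iint\varphi_r(x-z)\,\varphi_r(y-z')\,g_r(\lambda)\,dz\,dz'\,\frac{dr}r .$$

Here $\lambda$ is formed from the cells containing $x$ and $y$. It is upper semicontinuous in $(z,z',r)$, hence measurable. The kernel $e_t$ is symmetric and bounded by $C$. For $R\ge1$, define

$$c^*=\int_0^Rc_r\,\omega(r)\,dr+\int_R^\infty e_t\,\omega(t)\,dt. \tag{6}$$

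*Step 2: exactness.* If $\ell(x,y)=|x-y|$, then by (5) the inner double integral equals $(\theta_r*g_r)(x-y)$. Hence $e_t(x,y)=\theta_t(x-y)$. Also $c_r(x,y)=\theta_r(x-y)$, so (1) gives (a).

*Step 3: positivity.* With $F_r$ as in (4),

$$e_t[\sigma]=\int_0^w\iint\sum_{U,U'}F_r(z,U)F_r(z',U')\,g_r(\lambda)\,dz\,dz'\,\frac{dr}r .$$

Each ball has at most $C$ cells, by Lemma 2.2(i). Since $\lambda\ge|z-z'|$, the factor $g_r(\lambda)$ vanishes unless $|z-z'|\le2t+C$. The inequality $2|FF'|\le F^2+F'^2$ now gives

$$|e_t[\sigma]|\le Ct^d\int_0^w(r/w)^L\,c_r[\sigma]\,\frac{dr}r\le Ct^de^{t}\int_0^1c_r[\sigma]\,\omega(r)\,dr .$$

The last step uses $(r/w)^L\le(r/w)^{2p}=e^tr^{2p}$ and $\omega(r)\ge W(1)r^{2p-1}$ for $r\le1$.

By Proposition 2.1, $\int_1^\infty t^de^t\omega(t)\,dt<\infty$. For large $R$, the second term of $c^*[\sigma]$ is therefore at most half of the first in absolute value. Hence $c^*$ is a covariance.

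*Step 4: comparison with $\Phi(\ell)$.* Write $\ell=\ell(x,y)$. The inner double integral in $e_t(x,y)$ is an average of $g_r$ over radii within $Cr$ of $\ell$, by (5). So is $(\theta_r*g_r)(\ell)$. The two differ by at most $Cr$, and both vanish if $\ell>2t+C$. Integrating against $dr/r$ gives

$$|e_t(x,y)-\theta_t(\ell)|\le Ce^{-t/(2p)}\,1_{\{\ell\le2t+C\}} .$$

Put $\ell_R=\max(\ell,2R)$ and $\Phi_{>R}=\int_R^\infty\theta_t\,\omega(t)\,dt$. The bound on $W$ and the lower bound on $\Phi$ yield

$$\left|\int_R^\infty e_t(x,y)\,\omega(t)\,dt-\Phi_{>R}(\ell)\right|\le C(1+\ell_R)^Ae^{-(1+\frac1{4p})\ell_R}\le C_0e^{-\ell_R/(5p)}\Phi(\ell_R). \tag{7}$$

The constant $C_0$ does not depend on $R$. Fix $R$ as in Step 3, and so large that $C_0e^{-2R/(5p)}\le1/2$.

The first term of (6) is pointwise nonnegative, and $\Phi_{>R}(\ell)\ge\Phi_{>R}(\ell_R)=\Phi(\ell_R)$. Therefore

$$c^*(x,y)\ge\tfrac12\Phi(\ell_R)\ge\tfrac12\Phi(2R)\,\Phi(\ell).$$

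By Lemma 2.2(ii), there is $D=D(R)\ge2R$ such that the first term of (6) vanishes for $\ell>D$. For these pairs, $\Phi_{>R}(\ell)=\Phi(\ell)$, and (7) gives the remaining bounds in (b). For $\ell\le D$, they follow from $c^*\le1\le\Phi(\ell)/\Phi(D)$.

*Step 5: uniform accuracy.* For (c), enlarge $R$ until $C_0e^{-2R/(5p)}\le\varepsilon/2$, and take $D=D(R)$. Pairs with $\ell>D$ are covered by (7).

If $0<\ell\le D$, the hypothesis gives a path of length at most $(1+2\eta)|x-y|$. Such a path stays within $2\sqrt\eta\,|x-y|$ of the segment. Suppose $4\sqrt\eta\,R\le1$. Then $x$ and $y$ share a cell in every ball of radius $r\le R$ that contains both. So the first term of (6) equals $(\Phi-\Phi_{>R})(|x-y|)$.

This function is uniformly continuous, and $\ell-|x-y|\le\eta D$. For small $\eta$, the term is therefore within $\varepsilon\Phi(D)/2$ of $(\Phi-\Phi_{>R})(\ell)$. Adding (7) proves (c). ∎

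### 5.3. The role of the volume condition

For $d\ge2$ and $\nu>1$, exact covariances cannot decay in $\ell$ uniformly over all domains. To see this, let $x_0,\dots,x_n\in B(0,\delta)$ be the vertices of a simple zigzag whose segments have length at least $\delta$. Let $\Omega$ be a neighborhood of it, so thin that $\ell(x_0,x_n)\ge n\delta/2$.

Fix $0<\gamma<\min(\nu-1,1)$. Along each segment, an exact field $u$ has a gradient that is bounded and $\gamma$-Hölder in mean square. Taylor expansion and summation by parts give, in mean square,

$$u(x_n)-u(x_0)=\sum_i\nabla u(x_i)\cdot(x_{i+1}-x_i)+O(n\delta^{1+\gamma})=O(\delta+n\delta^{1+\gamma}).$$

Take $n\approx\delta^{-1-\gamma/2}$ and let $\delta\to0$. The correlation of the endpoints tends to one, while their geodesic distance tends to infinity.

## 6. Other covariance functions

Let $k$ be a continuous isotropic covariance on $\mathbb R^d$. Assume its spectral density $f=\hat k$ is continuous, positive and nonincreasing in $|\xi|$. Put

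$$I(k)=\int_1^\infty\frac{\log f(t)}{t^2}\,dt .$$

**Theorem 6.1.** *(a) If $I(k)=-\infty$, then on every domain the only covariance that equals $k$ near the diagonal is $k$ itself.*

*(b) If $I(k)>-\infty$, there is a function $\Psi$ with $\Psi(t)\to0$ as $t\to\infty$ such that the following holds. Every domain carries a covariance $c$ with $c(x,y)=k(x-y)$ for $[x,y]\subset\Omega$ and $|c(x,y)|\le\Psi(\rho(x,y))$ for all $x,y$.*

Thus leakage can be avoided for $\exp(-|x|^\alpha)$ when $0<\alpha<2$, but not when $\alpha=2$.

We use two classical results [19, §VII.A and §IV.D].

* *Levinson.* Let $\sigma$ be a finite complex measure on $\mathbb R$ with $\int_1^\infty t^{-2}\log|\sigma|(\{|s|\ge t\})\,dt=-\infty$. If $\hat\sigma$ vanishes on an interval, then $\sigma=0$.
* *Paley–Wiener.* Let $\vartheta\ge0$ be nondecreasing with $\int_1^\infty t^{-2}\vartheta(t)\,dt<\infty$. Then there is a nonzero, real, compactly supported $\eta\in L^2(\mathbb R)$ with $|\hat\eta(t)|\le Ce^{-\vartheta(|t|)}$.

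*Proof of (a).* Consider functions $F(y)=\int e^{iy\cdot\xi}b(\xi)f(\xi)\,d\xi$ with $b\in L^2(f\,d\xi)$. We first show that such an $F$ is zero if it vanishes on an open set.

For a mollifier $\chi$ with small support, $F*\chi$ vanishes near some point $y_0$. By Cauchy–Schwarz and monotonicity,

$$\int_{|\xi|\ge t}|bf\hat\chi|\,d\xi\le\|b\|_{L^2(f)}\|\hat\chi\|_2\,f(t)^{1/2}.$$

Levinson's theorem therefore applies to $F*\chi$ on each line through $y_0$. Hence $F*\chi=0$, and shrinking $\chi$ gives $F=0$.

Now let $u$ have covariance $c$, fix $x\in\Omega$, and let $B$ be a ball with $c=k$ on $B\times B$. The map $u(y)\mapsto e^{iy\cdot\xi}$, $y\in B$, extends to a multiple of an isometry into $L^2(f\,d\xi)$. Projecting $u(x)$ onto the span of these variables shows that $c(x,\cdot)-k(x-\cdot)$ agrees on $B$ with a function $F$ as above. So the set of points near which this difference vanishes is closed in $\Omega$. It is also open and contains $x$, so it is all of $\Omega$.

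*Proof of (b).* Apply the Paley–Wiener result to $\vartheta(\sqrt d\,t)$, where

$$2\vartheta(t)=(d+1)\log(1+t)+\log\big(f(0)/f(2t)\big),$$

and take a tensor product. This gives a real, compactly supported $\eta\in L^2(\mathbb R^d)$, which we normalize by $\|\eta\|_2=1$. Let $\Theta$ be its autocorrelation. The probability density $G=(2\pi)^{-d}\hat\Theta$ satisfies $G(\xi)\le C(1+|\xi|)^{-d-1}f(2\xi)$.

Set $f_1=f$. Suppose $f_n$ is continuous and even, with $4^{1-n}f\le f_n\le f$. Choose an even continuous cutoff $0\le\chi\le1$ that equals one on $B(0,n)$ and vanishes outside $B(0,n+1)$. Let $k_n$ be the covariance with spectral density $\chi f_n/2$.

The product $\Theta(\cdot/s)k_n$ has spectral density $s^dG(s\,\cdot)*(\chi f_n/2)$. As $s\to\infty$, this converges uniformly to $\chi f_n/2$. For $|\xi|\ge2(n+1)$ and $s\ge1$, it is at most $C_ns^{-1}f(\xi)$. Choose $s=s_n$ large and subtract this density from $f_n$. The remainder $f_{n+1}$ satisfies $f_n/4\le f_{n+1}\le f_n$ everywhere, and $f_{n+1}\le3f_n/4$ on $B(0,n)$.

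Thus $f_n\downarrow0$, and

$$k=\sum_n\Theta(\cdot/s_n)\,k_n,\qquad\sum_nk_n(0)=k(0).$$

Define $\Theta_n^\Omega$ as $c_r$ is defined in (3), with the bump $s_n^{-d/2}\eta(\cdot/s_n)$ and a radius $r_n$ that encloses its support. It is a covariance bounded by one. It equals $\Theta((x-y)/s_n)$ when $[x,y]\subset\Omega$, and it vanishes when $\rho(x,y)>2r_n+2$. By the Schur product theorem, $c=\sum_n\Theta_n^\Omega\,k_n$ is a covariance. It has the required properties with $\Psi(t)=\sum_{n:\,2r_n+2\ge t}k_n(0)$. ∎

## 7. Practical aspects

Let $\Omega$ be a bounded Lipschitz polytope. Consider conforming, shape-regular, quasi-uniform simplicial meshes with vertices $x_1,\dots,x_N$ and sufficiently small mesh size $h$. Write $\Sigma^0_{ij}=\Phi(x_i-x_j)$, and let $\preceq$ denote the order of quadratic forms.

Fix an integer $q>d$ and take $m\ge2p+q+2$. Constants may now depend on $q$, $\Omega$ and the mesh regularity, but not on $h$ or $\varepsilon$. We count an evaluation of $W$ as one operation.

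**Theorem 7.1.** *For $0<\varepsilon\le1/2$, one can compute a sparse matrix $B$ in $O(N\varepsilon^{-(d+1)/q}\log(N/\varepsilon))$ operations such that $\Sigma=BB^T$ has the following properties.*

*(a) On the vertices in any convex subset of $\overline\Omega$, $(1-\varepsilon)\Sigma^0\preceq\Sigma\preceq(1+\varepsilon)\Sigma^0$.*

*(b) $0\le\Sigma_{ij}\le C(1+\rho)^Ae^{-\rho}$, where $\rho=\rho(x_i,x_j)$ is measured by paths in $\overline\Omega$. Here $C$ and $A$ do not depend on $\Omega$.*

*(c) There is a matrix $Q$ with $C^{-1}Q\preceq\Sigma^{-1}\preceq CQ$ that can be set up and applied in $O(N\log N)$ operations.*

A sample is $B$ times a standard normal vector. By (c), conjugate gradients preconditioned with $Q$ apply $\Sigma^{-1}$ to relative accuracy $\eta$ in $O(\log(1/\eta))$ iterations.

To build $B$, let $\delta$ be a small multiple of $\varepsilon^{1/q}$. Discretize (3) with radii $r_j=e^{j\delta}$, $j\in\mathbb Z$, and centers $z\in\delta r_j\mathbb Z^d$. To form the cells, take the closed simplices that meet $B(z,r_j^+)$, and intersect the components of their union with $B(z,r_j)$. The columns of $B$ are the vertex values of the functions

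$$\psi_{j,z,U}=\big((\delta r_j)^{d+1}\omega(r_j)\big)^{1/2}\,\varphi_{r_j}(\cdot-z)\,1_U . \tag{8}$$

We modify this at the two ends of the range of radii. Radii above $R=C\log(1/\delta)$ are dropped. Radii below half the minimal vertex distance contribute a diagonal matrix. We replace it by the identity times $\delta\sum_jr_j\omega(r_j)\theta_{r_j}(0)$, summed over those radii, which is a geometrically convergent series.

There remain $O(\delta^{-1}\log(N/\delta))$ radii. For each of them, a simplex meets $O(\delta^{-d})$ enlarged balls, and the cells are found by graph search. This gives the stated cost. Properties (a)–(c) are proved in Appendix A.

## Appendix A. Statements and proofs for the discretized operator

For a set $J$ of indices $j$, let $\Phi^\delta_J$ be the kernel $\sum\psi\otimes\psi$ formed from (8) without splitting into cells. Put

$$f_J(\xi)=\delta\sum_{j\in J}r_j\,\omega(r_j)\,\hat\varphi(r_j\xi)^2 .$$

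**Lemma A.1.** *For $\delta\le1$ and every $J$,*

$$\Big|\Phi_J^\delta[\sigma]-(2\pi)^{-d}\int f_J|\hat\sigma|^2\,d\xi\Big|\le C\delta^q\,\Phi[\sigma].$$

*Moreover,*

$$|f_{\mathbb Z}-\widehat\Phi|\le C\delta^q\widehat\Phi,\qquad f_{\{r_j>R\}}\le Ce^{-R/2}\widehat\Phi,\qquad f_{\{r_j\le1\}}\ge C^{-1}\widehat\Phi .$$

*Proof.* For $G\in W^{q,1}(\mathbb R^n)$ with $q>n$, Poisson summation gives

$$\Big|s^n\sum_{z\in s\mathbb Z^n}G(z)-\int G\Big|\le Cs^q\sum_{|\alpha|=q}\|\partial^\alpha G\|_1 . \tag{9}$$

Take $G=(\varphi_r*\sigma)^2$ and $s=\delta r$. By Leibniz's rule and Plancherel's theorem, the right side is at most

$$C\delta^q\int(1+r|\xi|)^{2q}\,\hat\varphi(r\xi)^2\,|\hat\sigma(\xi)|^2\,d\xi . \tag{10}$$

The radial derivatives of $\hat\varphi$ are $O((1+|\xi|)^{-m-(d+1)/2})$. So $b(r)=r\omega(r)\hat\varphi(r\xi)^2$ satisfies

$$(1+r|\xi|)^{2q}b(r)+\sum_{i\le q}|(r\partial_r)^ib(r)|\le Cr^{2p}e^{-r}(1+r|\xi|)^{-2p-1}.$$

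The integral of this majorant against $dr/r$ is at most $C\widehat\Phi(\xi)$. The same holds for its sum over the $r_j$ with weight $\delta$, and both bounds remain true with $e^{-r/2}$ in place of $e^{-r}$.

Summing (10) over $j\in J$ proves the first claim. Applying (9) to $\tau\mapsto b(e^\tau)$ proves the second, and the majorant gives the third. For the last, keep only the radii comparable to a small multiple of $(1+|\xi|)^{-1}$. ∎

**Lemma A.2.** *Let $t_i=2^{-i}t_0$ with $t_0\le1$. Suppose that $\|v_i\|_{L^2(\Omega)}+t_i^L\|v_i\|_{H^L(\Omega)}\le t_i^pa_i$. Then $\sum_iv_i$ has an extension $v$ to $\mathbb R^d$ with $\|v\|_{H^p}^2\le C\sum_ia_i^2$.*

*Proof.* Extend each $v_i$ by Stein's operator, which is bounded on both $L^2$ and $H^L$ [21, Ch. VI]. By Cauchy–Schwarz,

$$\Big|\sum_i\hat v_i\Big|^2\le\Big(\sum_it_i^{-2p}(1+t_i|\xi|)^{2L}|\hat v_i|^2\Big)\Big(\sum_it_i^{2p}(1+t_i|\xi|)^{-2L}\Big).$$

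Since $L>p$, the last factor is at most $C(1+|\xi|)^{-2p}$. Multiply by $(1+|\xi|)^{2p}$ and integrate. ∎

*Proof of Theorem 7.1(a) and (b).* By (10) with $\sigma$ a point mass, the replacement at small radii changes each diagonal contribution by a factor $1+O(\delta^q)$. We may therefore argue with the unreplaced, unsplit functions at those radii.

Vertices in a convex subset of $\overline\Omega$ are never separated by cells. So (a) follows from Lemma A.1.

If two vertices share a cell at radius $r_j$, they are joined in $\overline\Omega$ within a ball of radius $r_j+1+h$. This radius contributes at most $C\delta r_j^{2\nu}W(r_j)$ to an entry. Summing over $r_j\ge\rho/2-1-h$ gives (b). ∎

*Proof of Theorem 7.1(c).* We compare both $\Sigma$ and $Q^{-1}$ with $\Sigma^0$.

*Step 1: $\Sigma$ is equivalent to $\Sigma^0$.* A bounded Lipschitz domain satisfies (V). Each mesh cell contains a cell from Section 4, so a ball with $r_j\le1$ has at most $C$ mesh cells. By Cauchy–Schwarz, $\Phi^\delta_{\{r_j\le1\}}[\sigma]\le C\sigma^T\Sigma\sigma$ for $\sigma$ supported on the vertices. For small $\delta$, Lemma A.1 then gives $\Sigma^0\preceq C\Sigma$.

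For the converse, consider a finite combination $v=\sum_\psi a_\psi\psi$ of the functions (8). Each $\psi$ belongs to $C^L(\Omega)$ and is continuous on $\overline\Omega$, because $1_U$ is locally constant inside its ball. Let $v_0$ collect the terms with $r_j>1$. For $i\ge1$, let $v_i$ collect those with $2^{-i}<r_j\le2^{1-i}$.

In group $i$, for $|\alpha|\le L$,

$$\sum_\psi|\partial^\alpha\psi(x)|^2\le C\,2^{-i(2p-d-2|\alpha|)},$$

and each $\psi$ has support of measure at most $C2^{-id}$ in $\Omega$. Cauchy–Schwarz at each point gives

$$\|\partial^\alpha v_i\|^2_{L^2(\Omega)}\le C\,2^{-2i(p-|\alpha|)}\sum_{\psi\text{ in group }i}a_\psi^2 .$$

By Lemma A.2, $v$ has an extension with $\|v\|_{H^p}\le C|a|$. Hence $|\int v\,d\sigma|\le C|a|\,\Phi[\sigma]^{1/2}$. Taking the supremum over $a$ gives $\Sigma\preceq C\Sigma^0$.

*Step 2: definition of $Q$.* Let $t_l=2^lh$ for $0\le l\le J$, where $1/2<t_J\le1$. Let $Y_l$ be a maximal $t_l$-separated set of vertices. For $v\in\mathbb R^N$ and $y\in Y_l$, let $P_{l,y}$ be the least-squares polynomial of degree less than $L$ that fits $v$ on the vertices in $B(y,\Lambda t_l)$. The constant $\Lambda$ is fixed in Step 4. Define

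$$S_l(v)^2=h^d\sum_{y\in Y_l}\ \sum_{x_i\in B(y,\Lambda t_l)}|v_i-P_{l,y}(x_i)|^2,\qquad v^TQv=h^d|v|^2+\sum_{l=0}^Jt_l^{-2p}S_l(v)^2 .$$

Each vertex lies in $O(1)$ balls per level, and each fit has bounded rank. So $Q$ has the stated cost.

The quantity $v^T(\Sigma^0)^{-1}v$ is a constant times the least $\|u\|^2_{H^p(\mathbb R^d)}$ over functions with $u(x_i)=v_i$. It remains to compare $v^TQv$ with this minimum.

*Step 3: upper bound for $Q$.* Let $u$ be an interpolant, with Littlewood–Paley decomposition $u=\sum_{n\ge0}u_n$. We use the Plancherel–Pólya inequality [22, §§1.3–1.4]. For $F$ with spectrum in $B(0,s)$ and a $t$-separated set $Y$, it states that

$$t^d\sum_{y\in Y}\sup_{B(y,\Lambda t)}|F|^2\le C\max(1,st)^d\,\|F\|_2^2 .$$

If $2^nt_l\ge1$, apply it to $u_n$. Otherwise, apply it to the $L$th derivatives of $u_n$ and use Taylor's formula. This gives

$$t_l^{-p}S_l(u_n)\le C\min\{(2^nt_l)^{-\nu},\,(2^nt_l)^{L-p}\}\;2^{np}\|u_n\|_2 .$$

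By Young's inequality for sequences, $\sum_lt_l^{-2p}S_l(v)^2\le C\|u\|_{H^p}^2$. The Plancherel–Pólya inequality also gives $h^d|v|^2\le C\|u\|_{H^p}^2$.

*Step 4: lower bound for $Q$.* There is a constant $\Lambda_0$ such that, for every vertex $y$, every $t\in[h,1]$ and every polynomial $P$ of degree less than $L$,

$$\sup_{B(y,t)}|P|^2\le C(h/t)^d\sum_{x_i\in B(y,\Lambda_0t)}P(x_i)^2. \tag{11}$$

Indeed, by the cone condition, $\Omega\cap B(y,\Lambda_0t)$ contains a ball whose radius is comparable to $t$ and exceeds a large multiple of $h$. By Markov's inequality for polynomials, $|P|$ is at least half its maximum over that ball at a fixed fraction of the vertices in it. Equivalence of norms on polynomials then gives (11). Put $\Lambda=\Lambda_0+9$.

Let $\chi_{l,y}$ be a smooth partition of unity on $\overline\Omega$, supported in the balls $B(y,3t_l)$, with derivatives of order $j$ bounded by $Ct_l^{-j}$. Set $w_l=\sum_y\chi_{l,y}P_{l,y}$. For $l\ge1$, we have on $\Omega$

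$$w_{l-1}-w_l=\sum_{y,y'}\chi_{l-1,y}\,\chi_{l,y'}\,(P_{l-1,y}-P_{l,y'}).$$

When a term is nonzero, both fits use all vertices in $B(y,\Lambda_0t_{l-1})$. So (11) gives

$$\|w_{l-1}-w_l\|_{L^2(\Omega)}+t_l^L\|w_{l-1}-w_l\|_{H^L(\Omega)}\le C\big(S_{l-1}(v)+S_l(v)\big).$$

Define $w_{-1}$ by adding to $w_0$ disjoint smooth bumps of width comparable to $h$, so that $w_{-1}(x_i)=v_i$. The same bound then holds for $l=0$, with right side $CS_0(v)$. Finally, (11) gives $\|w_J\|_{H^L(\Omega)}\le Ch^{d/2}|v|$.

Apply Lemma A.2 to $w_{-1}=w_J+\sum_{l=0}^J(w_{l-1}-w_l)$. It yields an interpolant $u$ with $\|u\|_{H^p}^2\le Cv^TQv$. ∎

## Appendix B. Explicit expression for the mixing weight

We prove Proposition 2.1 with $\mu=m+d/2$ and

$$W(r)=C\int_r^\infty(t^2-r^2)^{m-\nu-1/2}\,t^{\mu+2}K_\mu(2t)\,dt. \tag{12}$$

The Fourier transform of the bump is $\hat\varphi(\xi)=j_\mu(|\xi|)$, where $j_\mu(t)=\Gamma(\mu+1)(2/t)^\mu J_\mu(t)$. We use two identities from [23, §11.41 and §13.45]:

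$$j_\mu(t)^2=C\int_0^\pi j_\mu\big(2t\sin\tfrac\alpha2\big)\sin^{2\mu}\alpha\,d\alpha,\qquad\int_0^\infty r^{3\mu+1}K_\mu(2r)\,j_\mu(rs)\,dr=C(4+s^2)^{-2\mu-1}.$$

Combining them and substituting $\tau=\tan(\alpha/2)$ gives

$$\int_0^\infty r^{3\mu+1}K_\mu(2r)\,j_\mu(rs)^2\,dr=C\int_0^\infty\frac{\tau^{2\mu}\,d\tau}{(1+(1+s^2)\tau^2)^{2\mu+1}}=C(1+s^2)^{-\mu-1/2}.$$

After rescaling, for every $a>0$,

$$(a^2+s^2)^{-\mu-1/2}=Ca^{\mu+1}\int_0^\infty r^{3\mu+1}K_\mu(2ar)\,j_\mu(rs)^2\,dr .$$

Since $\mu+\frac12-p=m-\nu+\frac12>0$, the beta integral gives

$$(1+s^2)^{-p}=C\int_1^\infty(a^2-1)^{m-\nu-1/2}\,(a^2+s^2)^{-\mu-1/2}\,a\,da .$$

Insert the previous formula and substitute $t=ar$. All integrands are nonnegative, and we obtain

$$\widehat\Phi(\xi)=\int_0^\infty\hat\varphi(r\xi)^2\,r^{2p-1}W(r)\,dr .$$

Fourier inversion gives (1).

The function (12) is positive and nonincreasing. It is bounded because $t^\mu K_\mu(2t)$ is bounded near zero and is $O(t^{\mu-1/2}e^{-2t})$ at infinity. Differentiating under the integral sign gives the remaining estimates. ∎
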